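\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PR}{\mathsf{P}}
\newcommand{\Xs}{\mathcal X}
\newcommand{\Gs}{\mathcal G}
\newcommand{\Bs}{\mathcal B}
\newcommand{\Ts}{\mathcal T}
\newcommand{\bb}{\bar b}
\newcommand{\eps}{\varepsilon}

\title{Geography with Three or More Concurrent Block Proposers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Where block proposers operate depends on the rents they earn from early information. Moallemi, Pai, Robinson, and Schlegel model this as a location choice followed by a first-price common-value auction. With two proposers, their game has an ordinal potential. With $M$ proposers and at least $M$ information sources, they show that equilibria with regular bidding have distinct locations, and they leave existence open. We sharpen the separation theorem and answer the existence question negatively. In every auction equilibrium, a proposer earns a positive rent unless one single rival observes everything it does. Hence two sources joined by a feasible shortest path suffice to separate any number of proposers under regular bidding. However, for every $M\geq3$ and every reserve, there is a geography with $M+1$ sources that has no ordinal potential and no pure equilibrium with regular bidding. For $M=3$ it has no pure equilibrium at all. This holds for every selection of auction equilibria whose prices have finite variance, a condition that is automatic with a finite reserve. Adding a third proposer can also turn a dispersed equilibrium into an arbitrarily concentrated one.
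\end{abstract}

\section{Introduction}

A blockchain whose proposers all operate in one region is exposed to that region's outages and regulators. Protocols with several concurrent proposers may reduce this exposure, if competition rewards proposers for operating in different places.

Moallemi, Pai, Robinson, and Schlegel~\cite{mprs} identify such a reward. In their model, proposers bid for an opportunity whose value is revealed at several sources, and news from each source travels with a delay. With two proposers, each is paid for what it learns before the other. The variance that neither observes is then an ordinal potential, so a pure location equilibrium exists and the best joint coverage of the sources is one. For more proposers they obtain a conditional result: if there are at least as many sources as proposers, any equilibrium with regular bidding has distinct locations.

We ask how much of the two-proposer theory survives. A third proposer introduces information that is shared by some participants and hidden from others, and this has two effects. A proposer can profit from a \emph{combination} of facts, each of which is known to some rival. This strengthens the incentive to separate. But a proposer that lacks information shared by two rivals faces a severe winner's curse, because competition between those rivals puts that information into the price. This pulls proposers together, and can destroy equilibrium. No closed form is available for these auctions, so we work with bounds on rents that hold across equilibria.

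\paragraph{Contributions.}
\begin{itemize}
\item \emph{Rents do not require exclusive information.} A proposer that is ahead of each rival at some source earns a positive profit in every auction equilibrium, with an explicit lower bound (Theorem~\ref{thm:rent}).

\item \emph{Two sources separate any number of proposers.} The hypothesis of at least $M$ sources in \cite[Theorem~5]{mprs} can be replaced by the existence of $M$ undominated delay vectors, and this threshold cannot be lowered (Theorem~\ref{thm:separation} and Corollary~\ref{cor:two}). Delays need not be distances, and bidding may be mixed.

\item \emph{The potential theorem stops at two proposers.} For every $M\geq3$ there is a geography in which every profile of distinct locations admits a profitable move (Theorem~\ref{thm:none}). It satisfies the geographic hypotheses of \cite[Theorem~5]{mprs}, so the equilibria described there need not exist.

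\item \emph{More proposers can mean less dispersion.} Going from two proposers to three can shrink their geographic spread, and raise the variance that none of them observes, by arbitrarily large factors (Proposition~\ref{prop:concentration}).
\end{itemize}

\subsection{Related literature}

\paragraph{Geographic decentralization.}
The model is that of \cite{mprs}. So is the plan of our separation proof: duplicated information earns nothing, while some other location earns something. Their deviation needs an increment that no rival observes, and Theorem~\ref{thm:rent} removes that need. Babel, Milionis, and Xue~\cite{bmx} study concurrent proposers who compete for transaction flow and must reach a quorum. \"Oz et al.~\cite{oz} obtain an exact potential for a builder location game with an equal-sharing rule for rewards. Theorem~\ref{thm:none} shows that auction rents behave differently.

\paragraph{Common-value auctions.}
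Engelbrecht-Wiggans, Milgrom, and Weber~\cite{emw} show that bidders holding only public information earn nothing against an informed rival. Our upper bounds use the deviation that raises all bids below a level to that level, which we take from Bergemann, Brooks, and Morris~\cite{bbm}. Unbounded negative bids can sustain profits among identical bidders, as unbounded revenues do in Bertrand competition~\cite{bm,kw}; see also \cite[Remark~1]{mprs}. Lauermann and Speit~\cite{ls} show that ties can obstruct existence when the inference from winning is not monotone. Our existence proof follows the finite-grid method of Athey~\cite{athey} and Reny and Zamir~\cite{rz}, and uses continuity of total payoffs in the manner of Reny~\cite{reny}.

\paragraph{Potential games and location.}
We use ordinal potentials in the sense of Monderer and Shapley~\cite{ms}. Pure equilibria also fail to exist with three firms on a Hotelling line, although they return with four~\cite{el}. Here the cause is adverse selection, and examples occur for every $M\geq3$.

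\section{Model}

\subsection{Locations and bids}

There are $M\geq2$ proposers and $K$ sources. Proposer $i$ chooses a point $x_i$ in a compact metric space $\Xs$. The value for sale is
\[
 V_T=V_0+\sum_{k=1}^K\sqrt{w_k}\,B^k_T,\qquad w_k>0,
\]
where the $B^k$ are independent standard Brownian motions. A proposer at $x$ sees the path of $B^k$ up to time $T-d_k(x)$, where $d_k:\Xs\to[0,T]$ is continuous. With \emph{distance delays}, source $k$ has a site $z_k\in\Xs$ and $d_k(x)$ is the distance from $z_k$ to $x$.

Once locations are public, each proposer abstains or submits a finite bid $b_i\geq L$. We call such bids \emph{feasible}, and record abstention as $b_i=-\infty$. The reserve $L$ may be $-\infty$. Private randomization is allowed. The highest bidder receives $V_T$ and pays the price $P:=\max_i b_i$. Ties are settled by independent uniform tie-breakers that nobody observes.

In an \emph{auction equilibrium}, each proposer's action almost surely maximizes its conditional expected profit. We use two consequences repeatedly. A proposer's expected profit given its information and bid is nonnegative; we call this \emph{individual rationality}. That profit is also at least the profit from the bid $b^+$, which pays a feasible $b$ and wins all ties, since $b^+$ is a limit of feasible bids.

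A \emph{selection} assigns an auction equilibrium to each location profile, and so defines ex ante profits $\Pi_i$. A \emph{location equilibrium} is a pure Nash equilibrium of the game with these payoffs.

\subsection{Information blocks}

Fix a location profile. For $S\subseteq[M]$, let the \emph{block} $\omega_S$ consist of the Brownian increments observed by exactly the proposers in $S$. The blocks are independent. Let $X_S\sim N(0,v_S)$ be the contribution of $\omega_S$ to $V_T$. The jointly unobserved variance is $\Omega_0:=v_\emptyset$. Since $X_\emptyset$ affects no expected payoff, we replace $V_T$ by
\[
 V:=C+\sum_{S\in\Bs}X_S,\qquad C:=V_0+X_{[M]},
\]
where $\Bs$ is the family of nonempty proper subsets of $[M]$. Put $\sigma^2:=\sum_{S\in\Bs}v_S$. Proposer $i$'s \emph{exclusive signal} is $Z_i:=X_{\{i\}}$, with standard deviation $s_i$.

We write $\E[X;E]$ for the expectation of $X$ times the indicator of $E$, and $\phi,\Phi$ for the standard normal density and distribution function. The letters $a,A$ denote positive constants that depend only on $M$ unless stated otherwise, and may change between occurrences. Put $\ell(p):=2+\log(1/p)$. If $X\sim N(0,\eta^2)$ with $\eta>0$, then $\E e^{|X|/\eta}\leq e^2$, so Jensen's inequality gives
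\begin{equation}
 \E[|X|;E]\leq\eta\,p\,\ell(p)\qquad\text{whenever }\PR(E)=p>0.
 \label{eq:ell}
\end{equation}

\subsection{Admissible equilibria}

Call an auction equilibrium \emph{admissible} if $\E[P^2;P>-\infty]<\infty$, and a selection admissible if all its equilibria are. With a finite reserve every equilibrium is admissible. Indeed, individual rationality gives $\E[V-t;P>t]\geq0$, and \eqref{eq:ell} then gives $P$ an exponential upper tail.

Without a reserve, admissibility plays the role of the boundary condition in \cite[Remark~1]{mprs}. The two-proposer equilibrium selected there is admissible, and the variants discarded there are not. Some such condition is needed. If all proposers share a location, then for any $\kappa>0$ the bids $C-\kappa Q_i^{1-M}$, with independent uniform $Q_i$, form an equilibrium that pays each of them $\kappa$.

\section{Rents without exclusive information}

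Measure proposer $i$'s advantage against one rival at a time:
\[
 \Delta_i:=\min_{j\ne i}\sum_k w_k[d_k(x_j)-d_k(x_i)]_+
 =\min_{j\ne i}\sum_{S\ni i,\ S\not\ni j}v_S.
\]
Thus $\Delta_i>0$ exactly when no single rival observes everything that $i$ does. For example, put a source and a rival at each end of a segment. A proposer in the interior has $s_i=0$ and $\Delta_i>0$.

\begin{theorem}[Positive rents]
\label{thm:rent}
If $\Delta_i>0$, then for every reserve and in every auction equilibrium,
\[
 \Pi_i\geq\sigma\,\E\exp\!\left(-A\,\frac{(\sigma+(L-C)_+)^2}{\Delta_i}\right)>0.
\]
\end{theorem}

\begin{proof}
Condition on $\omega_{[M]}$ and subtract $C$ from the value, the bids, and the reserve. Let $\Bs_j:=\{S\in\Bs:j\in S\}$. For $\Ts\subseteq\Bs$, let $\PR_\Ts$ and $\E_\Ts$ denote conditioning on the blocks in $\Ts$, and put
\[
 \mu_\Ts:=\sum_{S\in\Ts}X_S,\qquad \mu^*_\Ts:=\sum_{S\in\Ts}(X_S)_+.
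\]
Define $c_0:=1$ and $c_n:=1+Mc_{n-1}$. We claim that
\begin{equation}
 \PR_\Ts(P>t)\leq\frac{c_{|\Ts|}\,\sigma}{t-\mu^*_\Ts}
 \qquad\text{for all }t>\mu^*_\Ts.
 \label{eq:tail}
\end{equation}
By right-continuity it suffices to prove this almost surely for each rational $t$. We use induction on $|\Ts|$.

Let $E$ be the event that $P>t$ and the winner observes all blocks in $\Ts$. Individual rationality for these proposers gives $\E_\Ts[V-t;E]\geq0$. Hence
\[
 (t-\mu^*_\Ts)\PR_\Ts(E)\leq(t-\mu_\Ts)\PR_\Ts(E)\leq\E_\Ts|V-\mu_\Ts|\leq\sigma.
\]
This settles the case $\Ts=\emptyset$. For any other proposer $j$, the family $\Ts\cap\Bs_j$ is smaller than $\Ts$. Independence of the blocks and the induction hypothesis give
\[
 \PR_\Ts(b_j>t)=\PR_{\Ts\cap\Bs_j}(b_j>t)\leq\frac{c_{|\Ts|-1}\,\sigma}{t-\mu^*_\Ts}.
\]
A union bound proves \eqref{eq:tail}.

Put $c:=c_{|\Bs|}$ and $R:=8Mc(\sigma+L_+)$. For each rival $j$, choose $S_j\in\Bs_i\setminus\Bs_j$ with $v_{S_j}\geq2^{-M}\Delta_i$. Consider the event that $X_S\geq0$ for all $S\in\Bs_i$ and $X_{S_j}\geq R$ for all $j\ne i$. Proposer $i$ observes this event. Since $R^2\geq\Delta_i$, its probability is at least $\exp(-AR^2/\Delta_i)$.

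On this event, $\mu_{\Bs_i}\geq\mu^*_{\Bs_i\cap\Bs_j}+R$ for every $j\neq i$. Let $i$ bid $b:=\mu_{\Bs_i}-R/2$, which is feasible because $b\geq R/2\geq L$. By \eqref{eq:tail},
\[
 \PR_{\Bs_i}(b_j\geq b)\leq\PR_{\Bs_i\cap\Bs_j}(P>b-R/4)\leq\frac{4c\sigma}{R}\leq\frac1{2M}.
\]
So $i$ wins with conditional probability at least $1/2$. Its conditional profit is at least $R/4-\E_{\Bs_i}|V-\mu_{\Bs_i}|\geq\sigma$. Abstaining off the event and averaging over $\omega_{[M]}$ completes the proof.
\end{proof}

\section{Shared information}

We now study a group $G$ of at least two proposers with identical or nearly identical information. Write $\bb:=\max_{i\in G}b_i$, and call the remaining proposers \emph{outsiders}. Throughout this section the auction equilibrium is admissible.

\subsection{Duplicated information}

By raising its low bids to $b^+$, any one member can win every auction that the group would have won at a price up to $b$. At least two members have this option, which produces the factor $2$ below.

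\begin{lemma}[An integral inequality]
\label{lem:integral}
Let $F$ be the distribution function of $\bb$ under some probability law. Let $f\geq0$ be measurable, with $f(-\infty)=0$ and $\E f(\bb)^2<\infty$, and let $\kappa\geq0$ be nondecreasing. Suppose that
\begin{equation}
 2F(b)f(b)\leq\E[f(\bb);\bb\leq b]+\kappa(b)F(b)\ell(F(b))
 \label{eq:integral}
\end{equation}
for every feasible $b$ with $F(b)>0$. Then $f(b)\leq\frac52\kappa(b)\ell(F(b))$ for every such $b$.
\end{lemma}

\begin{proof}
Fix $b$, and put $p:=F(b)$ and $\kappa:=\kappa(b)$. Let $\beta$ be the quantile function of $\bb$, let $g:=f\circ\beta$, and let $I(u):=\int_0^u g$. Take $0<u<p$ with $\beta(u)$ finite, and put $u':=F(\beta(u))\geq u$. The function $g$ is constant on $[u,u']$, so \eqref{eq:integral} at $\beta(u)$ gives
\[
 2u'g(u)\leq I(u)+(u'-u)g(u)+\kappa u'\ell(u').
\]
Thus $g(u)\leq I(u)/(2u)+\kappa\ell(u)$. This also holds if $\beta(u)=-\infty$. Equivalently, $(I(u)/\sqrt u)'\leq\kappa\ell(u)/\sqrt u$ almost everywhere. By Cauchy--Schwarz, $I(u)/\sqrt u\to0$ as $u\downarrow0$. Integration yields $I(p)\leq\kappa p(2\ell(p)+4)\leq4\kappa p\ell(p)$. Substituting in \eqref{eq:integral} proves the claim.
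\end{proof}

\begin{lemma}[Zero rent with mixed bids]
\label{lem:zero}
Suppose the members of $G$ share a location, and $\bb$ almost surely does not tie with the highest outside bid when it is finite. Then every member earns zero.
\end{lemma}

\begin{proof}
Condition on the group's history. Its bids are then independent of the value and the outside bids. Put $\varphi(b):=\E[V-b;\text{no outside bid exceeds }b]$ and $f:=\varphi_+$. Given a finite $\bb$, the group earns $\varphi(\bb)$. Member $i$ can bid $b^+$ whenever $b_i\leq b$, so
\begin{equation}
 \E[V-b;P\leq b]\leq\E[V-b_i;\ i\text{ wins},\ b_i\leq b].
 \label{eq:upward}
\end{equation}
The left side is $F(b)\varphi(b)$. The right sides are nonnegative and sum over $i\in G$ to at most $\E[f(\bb);\bb\leq b]$. This gives \eqref{eq:integral} with $\kappa=0$. Moreover, $f(\bb)$ is at most the conditional expectation, given $\bb$, of $|V|+|P|\mathbf 1_{\{P>-\infty\}}$, so it is square integrable. Lemma~\ref{lem:integral} gives $f(\bb)=0$ almost surely.
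\end{proof}

\subsection{Competition inside a cluster}

Call $G$ a \emph{cluster} if every $S$ with $v_S>0$ contains $G$, is contained in $G$, or is a singleton. In words, whatever an outsider observes is either exclusive to it or known to every member. Let $\Gs$ be generated by the blocks with $S\supseteq G$, and $\Gs'$ by those with $S\supsetneq G$. Then
\[
 V=\mu+X+\sum_{k\notin G}Z_k,\qquad
 \mu:=\E[V\mid\Gs],\qquad X:=\sum_{\emptyset\ne S\subsetneq G}X_S.
\]
Let $\eta$ be the standard deviation of $X$. Given $\Gs'$, the outsiders' pairs $(Z_k,b_k)$ are independent of one another and of the members' information and bids. Define
\begin{align*}
 F(b)&:=\PR(\bb\leq b\mid\Gs),& H(b)&:=\prod_{k\notin G}\PR(b_k\leq b\mid\Gs'),\\
 m_k(b)&:=\E[Z_k\mid b_k\leq b,\Gs'],& \gamma(b)&:=\mu+\sum_{k\notin G}m_k(b)-b,
\end{align*}
the last two when $H(b)>0$. Thus $\gamma(b)$ is the margin from defeating the outsiders at price $b$. For clusters we need no assumption on ties, because losing ties does not improve this margin.

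\begin{lemma}[Monotone outsiders]
\label{lem:monotone}
Condition on $\Gs$ or on $\Gs'$, and let $b$ be feasible with $\PR(P\leq b)>0$. If an outsider $k$ optimally bids $b'\geq b$ at one value of $Z_k$, it bids at least $b'$ at every higher value. Consequently, the mean of $Z_k$ given that $k$ is defeated by the bid $b$ with any fixed tie-breaker is at most $m_k(b)$, and $m_k(b)\leq0$.
\end{lemma}

\begin{proof}
The nonexclusive information of $k$ is contained in $\Gs'$. Given that information, its profit from a bid $b'$ has the form $p(b')Z_k+r(b')$, where the winning probability $p$ is nondecreasing. Almost surely, the half-line of levels $b$ at which $\{P\leq b\}$ is null given this information remains null under further conditioning. So our hypothesis implies $p(b)>0$.

Let $b'\geq b$ be optimal at $z'$, and $b''$ at $z''>z'$. Adding the two optimality conditions gives $p(b'')\geq p(b')>0$. If $b''<b'$, the two bids would win on the same event, and $b''$ would be strictly better at $z'$. This proves the first claim. If $s_k>0$, it follows that $\{b_k<b\}$ and $\{b_k\leq b\}$ are lower half-lines in $Z_k$, up to null sets. Losing some ties removes weight only from the top of the second half-line, which lowers the mean. If $s_k=0$, all the means are zero.
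\end{proof}

Let $\theta$ be the probability that the group wins, given all its members' information and bids. For finite $\bb$, Lemma~\ref{lem:monotone} shows that the group's expected profit under the same conditioning is at most
\begin{equation}
 \theta\,(\gamma(\bb)+X),\qquad\text{where } H(\bb)/M\leq\theta\leq H(\bb).
 \label{eq:group}
\end{equation}

\begin{lemma}[Small margins inside a cluster]
\label{lem:cluster}
Almost surely, $\gamma(b)\leq8\eta\,\ell(F(b))$ for all feasible $b$ with $F(b)H(b)>0$. Moreover, $\sum_{i\in G}\Pi_i\leq25\eta$.
\end{lemma}

\begin{proof}
Condition on $\Gs$ and put $f:=H\gamma_+$, with $f=0$ where $H=0$. As in Lemma~\ref{lem:zero}, with $V-X$ in place of $V$, the variable $f(\bb)$ is square integrable. Summing \eqref{eq:upward} and using \eqref{eq:group} gives
\[
 2H(b)\,\E[\gamma(b)+X;\bb\leq b]\leq\E[f(\bb);\bb\leq b]+H(b)\,\E[|X|;\bb\leq b].
\]
By \eqref{eq:ell}, this implies \eqref{eq:integral} with $\kappa=3\eta H$, and the first claim follows. Since $F(\bb)$ stochastically dominates a uniform variable, $\E\ell(F(\bb))\leq3$. So \eqref{eq:group} bounds total profit by $24\eta+\E|X|\leq25\eta$.
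\end{proof}

\subsection{The rent of an outsider}

With two proposers, rent is proportional to $s_i$~\cite[Corollary~1]{mprs}. Against a cluster it can be exponentially smaller. The members' bids track their shared signal closely, so an outsider wins mainly when it has overestimated that signal.

\begin{proposition}[Exponentially small rent]
\label{prop:curse}
Let $G$ be a cluster with $\tau^2:=v_G>0$, and let $j\notin G$. If $\eta\leq\eps\tau$ and $0<s_j\leq\eps\tau$ for some $\eps\leq1$, then $\Pi_j\leq A\tau e^{-a/\eps}$.
\end{proposition}

\begin{proof}
Rescale so that $\tau=1$, and put $Y:=X_G$. Condition on $\Gs'$. Fix $j$'s signal $z$, its bid $b$, and its tie-breaker. We may assume that $j$ wins with positive probability. Then, almost surely, $H(b)>0$ and Lemma~\ref{lem:monotone} applies at $b$. The difference $Y-\gamma(b')$ does not depend on $\omega_G$, and
\[
 y_*:=\inf_{b'\geq b}\,(Y-\gamma(b'))
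\]
is finite because $m_k\leq0$. Put $\delta:=z_++8\eps$ and $u:=(Y-y_*)/\delta$. Let $W$ be the probability, given $\omega_G$, that $j$ defeats all of $G$.

\emph{The group's bid tracks $Y$.}
If $F(b)>0$, Lemma~\ref{lem:cluster} gives $\gamma(b')\leq\delta\ell(F(b))$ for all $b'\geq b$. Therefore
\begin{equation}
 W\leq F(b)\leq e^{2-u}.
 \label{eq:Wupper}
\end{equation}
For a bound in the other direction, treat $b$ as a fixed number. Weight member $i$'s individual rationality constraint by $\mathbf 1_{\{b_i\geq b\}}/H(b_i)$ and sum over $G$. When $Y<y_*$, \eqref{eq:group} gives
\[
 0\leq\E\!\left[\frac{\theta}{H(\bb)}(Y-y_*+X);\ \bb\geq b\,\Big|\,\Gs\right]
 \leq-\frac{y_*-Y}{M}\,\PR(\bb\geq b\mid\Gs)+\eta.
\]
With $u_0:=M+5$, it follows that
\begin{equation}
 W\geq1/2\qquad\text{when }u\leq-u_0.
 \label{eq:Wlower}
\end{equation}

\emph{The outsider's profit.}
Write $\lambda:=\phi/\Phi$, and recall that $\lambda(y)\leq1+(-y)_+$. By Lemma~\ref{lem:monotone}, $m_j(b)\geq\E[Z_j\mid Z_j\leq z]=-s_j\lambda(z/s_j)$. Hence $z-m_j(b)\leq\delta$. Let $h\leq1$ be the probability that $j$ defeats the other outsiders. Apply Lemma~\ref{lem:monotone} to them, and \eqref{eq:ell} to $X$. Since $\gamma(b)\leq\delta u$ and $W\ell(W)\leq2\sqrt W$, the profit of $j$ is at most
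\[
 h\,\delta\,\E\bigl[(u+1)W+\sqrt W\,\bigr].
\]
By \eqref{eq:Wlower}, the integrand is at most $-1$ for $u\leq-u_0$. By \eqref{eq:Wupper}, it is at most $A_1e^{-(u+u_0)/2}$ for $u>-u_0$, where $A_1$ depends only on $M$. Put $y:=y_*-u_0\delta$. The profit is then at most $h\delta(A_1J-\Phi(y))$, where
\[
 J:=\E\bigl[e^{-(Y-y)/(2\delta)};Y>y\bigr]
 =\int_0^\infty e^{-v}[\Phi(y+2\delta v)-\Phi(y)]\,dv.
\]
Log-concavity gives $\Phi(y+2\delta v)\leq\Phi(y)e^{2\delta v\lambda(y)}$. If $2\delta\lambda(y)\leq1/(A_1+1)$, then $A_1J\leq\Phi(y)$ and the profit is nonpositive. Otherwise, for $\delta$ below a constant, $y\leq-a/\delta$, and so
\[
 J\leq\Phi(y/2)+e^{y/(4\delta)}\leq Ae^{-a/\delta^2}.
\]
For larger $\delta$, the bound $J\leq Ae^{-a/\delta^2}$ follows from $J\leq1$. In all cases the profit is at most $A\delta e^{-a/\delta^2}$.

Finally, $\E\delta^2\leq81$, and $\delta\leq9\sqrt\eps$ except with probability $\PR(Z_j>\sqrt\eps)\leq e^{-1/(2\eps)}$. Averaging, with Cauchy--Schwarz on the exceptional event, proves the claim.
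\end{proof}

\subsection{The rent of a member}

We also need to know that one member of a pair cannot take nearly all the rent. The next bound is crude, but it is polynomial in the size of the signals.

\begin{proposition}[Polynomial rent]
\label{prop:member}
Let $G=\{i,j\}$ be a cluster. Put $s:=\min_k s_k$ and $\bar s^2:=\sum_k s_k^2$, where $k$ ranges over all proposers, and put $q:=10^{-4}s^2$. Suppose that $s>0$, $\bar s\leq1$, and $e^{2-1/\bar s}\leq q^2/4$. Then
\[
 \sum_{k\ne j}\Pi_k\geq a\,p_0^2\,s^9,\qquad p_0:=\PR(\mu\geq L+1).
\]
\end{proposition}

\begin{proof}
Condition on $\Gs$ and translate so that $\mu=0$. Then $V=\sum_kZ_k$, and all $M$ pairs $(Z_k,b_k)$ are independent. Let $\alpha$ be the probability that $j$ does not win.

\emph{Case 1: $\alpha\leq q^2/2$.}
Let $R$ be the highest bid among $j$'s rivals, and $b_*$ the lower $q$-quantile of $b_j$. Since $j$ loses at least half its ties,
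\[
 q\,\PR(R\geq b_*)\leq\PR(b_j\leq R)\leq2\alpha\leq q^2.
\]
Thus $\PR(R\geq b_*)\leq q$, and $b_*$ is finite and feasible. A bid $b\geq b_*$ by $j$ wins with probability $p_b\geq1-q$. By Cauchy--Schwarz, its profit at signal $z$ is within $\sqrt q$ of $p_b(z-b)$.

Since $\PR(Z_j\leq-s)\geq\Phi(-1)>q$, some type $z\leq-s$ optimally bids at least $b_*$. Individual rationality gives $b_*\leq-s+2\sqrt q=-0.98s$. Next, if any type $z$ optimally bids $b\geq b_*$, comparison with $b_*$ gives
\[
 p_b(b-b_*)\leq q(z_+-b_*)+2\sqrt q.
\]
For $z\leq q^{-1/2}$ this implies $b\leq(1-2q)b_*+6\sqrt q<-s/2$. Also $\PR(Z_j>q^{-1/2})\leq q$. So if $i$ always submits the feasible bid $-s/2$, it loses with probability at most $2q$. It earns at least $(1-2q)s/2-\sqrt{2q}\geq s/4$.

\emph{Case 2: $\alpha>q^2/2$ and the bid $-1$ is feasible.}
Let $E$ be the event that $i$ abstains and no bid exceeds $-1$. Since $i$ could bid $(-1)^+$ instead of abstaining, $\E[V+1;E]\leq0$. By \eqref{eq:ell}, $\PR(E)\leq e^{2-1/\bar s}\leq q^2/4$. The event $E$ contains the event of no sale. Hence a rival of $j$ wins with probability at least $q^2/4$.

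Now remove the conditioning. One of the two cases has probability at least $p_0/2$. If it is the first, $\Pi_i\geq p_0s/8$. If it is the second, some $k\ne j$ wins with probability $\alpha_k\geq p_0q^2/(8M)$. Given $k$'s nonexclusive information, let $U(z)\geq0$ be its optimal profit and $p(z)$ its equilibrium winning probability at signal $z$. Imitating a lower type gives $U(z)\geq s_k\,p(z-s_k)$. The density of $N(0,s_k^2)$ with respect to $N(-s_k,s_k^2)$ has second moment $e$. Cauchy--Schwarz therefore yields
\[
 \alpha_k^2=(\E p(Z_k))^2\leq e\,\E p(Z_k-s_k)\leq e\,\Pi_k/s_k.
\]
Thus $\Pi_k\geq s\alpha_k^2/e\geq a\,p_0^2s^9$.
\end{proof}

\section{The location game}

\subsection{Separation}

Call a delay vector $d(x):=(d_k(x))_k$ \emph{undominated} if no different feasible delay vector is weakly smaller in every coordinate. Let $\nu$ be the number of undominated vectors, possibly infinite.

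Say that the group of all proposers at a shared location \emph{bids regularly} if either of the following holds:
\begin{itemize}
\item Its bids are pure, its conditional payoffs are finite, and given its history the highest outside bid has no atom at its highest submitted bid.
\item The auction equilibrium is admissible, and the group's highest submitted bid almost surely does not tie with the highest outside bid.
\end{itemize}
The first is the condition of \cite{mprs}, under which every member earns zero by \cite[Lemma~2]{mprs}. The second allows mixed bids.

\begin{theorem}[Separation]
\label{thm:separation}
Suppose $\nu\geq M$. For every reserve and every selection, all proposers earn positive profits at any location equilibrium. Its locations are pairwise distinct if co-located groups bid regularly. For $M\leq3$, they are pairwise distinct whenever the auction equilibrium at that profile is admissible.
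\end{theorem}

\begin{proof}
The rivals of $i$ have at most $M-1$ delay vectors, so some undominated vector $d(y)$ differs from all of theirs. Each rival is then strictly slower than $y$ at some source. Moving to $y$ gives $\Delta_i>0$, and a positive profit by Theorem~\ref{thm:rent}. So $i$'s equilibrium profit is positive.

Members of a group that bids regularly earn zero, by \cite[Lemma~2]{mprs} or Lemma~\ref{lem:zero}. If $M\leq3$, any two co-located proposers form a cluster with $\eta=0$, and earn zero by Lemma~\ref{lem:cluster}.
\end{proof}

With distance delays, distinct source sites have distinct undominated vectors. Thus $\nu\geq K$, and Theorem~\ref{thm:separation} contains \cite[Theorem~5]{mprs}. In many geographies, far fewer sources suffice.

\begin{corollary}[Two sources suffice]
\label{cor:two}
Suppose delays are distances, and two distinct source sites are joined by a path in $\Xs$ whose length is their distance. Then the conclusions of Theorem~\ref{thm:separation} hold for every $M$ and all positive weights.
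\end{corollary}

\begin{proof}
Let the sites be $z_1,z_2$, at distance $D>0$. Every location has $d_1+d_2\geq D$, and the path realizes $(d_1,d_2)=(t,D-t)$ for each $t\in[0,D]$. By compactness, each of these delay vectors is weakly above an undominated one, which must have the same first two coordinates. Hence $\nu=\infty$.
\end{proof}

This covers a segment, a convex region, and a sphere with great-circle distances. Neither threshold can be lowered. With one source, three or more proposers can co-locate in equilibrium~\cite[Appendix~D]{mprs}. If $\Xs$ consists of $M-1$ source sites, then $\nu=M-1$ and distinct locations are impossible.

\subsection{Nonexistence of equilibrium}

Let $M\geq3$ and $T\geq1$, and let $\eps>0$ be small. The space $\Xs_\eps$ consists of $M+1$ source sites, with distance delays:
\begin{itemize}
\item two \emph{hubs} of weight $1$, at distance $r:=\eps^{74}$ from each other;
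\item one \emph{near} site of weight $\eps^6$, at distance $\eps^2$ from both hubs;
\item $M-2$ \emph{far} sites of weight $\eps^2$, each at distance $1$ from every other site.
\end{itemize}
These distances form an ultrametric. The near site is more profitable than a hub when it faces one hub proposer, but less profitable than a far site when it faces two. This reversal produces a cycle.

\begin{theorem}[No pure location equilibrium]
\label{thm:none}
Fix $M\geq3$, $V_0$, and $L\in[-\infty,\infty)$. For all sufficiently small $\eps$, the following hold on $\Xs_\eps$ under every admissible selection.
\begin{enumerate}
\item At every profile of distinct locations, some proposer strictly gains by moving to the vacant site.
\item The game has no ordinal potential, and no minimizer of $\Omega_0$ is a location equilibrium.
\item There is no location equilibrium in which co-located groups bid regularly. If $M=3$, there is no location equilibrium at all.
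\end{enumerate}
\end{theorem}

\begin{proof}
Constants may now also depend on $L-V_0$. A profile of distinct locations has one of three types, according to the vacant site. The table lists every positive $v_S$ with $S\in\Bs$, where $v:=(2+\eps^6)(1-\eps^2)$. For $M=3$, the entry $v$ in type~III belongs to the common block.
\begin{center}
\small
\begin{tabular}{lccc}
\toprule
Observed by exactly & I: near vacant & II: a hub vacant & III: a far site vacant\\
\midrule
one hub proposer & $r$ & $2\eps^2-r$ & $r$\\
the near proposer & -- & $\eps^8$ & $\eps^8$\\
one far proposer & $\eps^2$ & $\eps^2$ & $\eps^2$\\
both hub proposers & $v+2(\eps^2-r)$ & -- & $2(\eps^2-r)$\\
all hub and near proposers & -- & $v$ & $v$\\
\bottomrule
\end{tabular}
\end{center}

\emph{Type I.}
The hub proposers form a cluster with $\eta=\sqrt{2r}$. A far proposer has $\Delta_i=\eps^2$, while $1\leq\sigma\leq2$ and $\PR(C\geq V_0)\geq1/2$. Lemma~\ref{lem:cluster} and Theorem~\ref{thm:rent} give
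\[
 \Pi^{\rm I}_{\rm hub}\leq A\eps^{37},\qquad
 \Pi^{\rm I}_{\rm far}\geq e^{-A/\eps^2}.
\]

\emph{Type II.}
The hub and near proposers form a cluster with $\eta\leq2\eps$ and $1\leq\tau\leq2$. Proposition~\ref{prop:curse} bounds each far proposer's profit by $Ae^{-a/\eps}$. Apply Proposition~\ref{prop:member} with $j$ at the hub. Its hypotheses hold for small $\eps$, since $s=\eps^4$ and $\bar s\leq A\eps$. Also $p_0\geq a$, because $\mu$ is normal with mean $V_0$ and variance at least $1$. Subtracting the far proposers' profits gives
\[
 \Pi^{\rm II}_{\rm far}\leq Ae^{-a/\eps},\qquad
 \Pi^{\rm II}_{\rm near}\geq a\eps^{36}.
\]

\emph{Type III.}
The three hub and near proposers form a cluster with $\eta\leq2\eps$ and $1\leq\tau\leq2$. So any far proposer again earns at most $Ae^{-a/\eps}$. The two hub proposers also form a cluster, with $\eps\leq\tau\leq2\eps$. Its $\eta$ and the near proposer's exclusive standard deviation are both at most $\eps^4\leq\eps^3\tau$, so Proposition~\ref{prop:curse} applies with $\eps^3$ in place of $\eps$. Proposition~\ref{prop:member} applies to this pair with $s=\eps^{37}$, $\bar s\leq A\eps$, and $p_0\geq a$, taking either member as $j$. Subtracting the near and far profits gives
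\[
 \Pi^{\rm III}_{\rm near}\leq Ae^{-a/\eps^3},\qquad
 \Pi^{\rm III}_{\rm hub}\geq a\eps^{333}.
\]

These bounds hold for every labeling of the proposers and every admissible equilibrium. For small $\eps$ they imply
\[
 \Pi^{\rm I}_{\rm hub}<\Pi^{\rm II}_{\rm near},\qquad
 \Pi^{\rm II}_{\rm far}<\Pi^{\rm III}_{\rm hub},\qquad
 \Pi^{\rm III}_{\rm near}<\Pi^{\rm I}_{\rm far}.
\]
Each inequality compares one proposer's profit before and after moving to the vacant site. This proves the first claim.

There are finitely many profiles, so repeating these moves produces a strict improvement cycle, which excludes an ordinal potential. A minimizer of $\Omega_0$ has distinct locations, since moving a co-located proposer to a vacant site lowers $\Omega_0$. This proves the second claim. The third follows from the first and Theorem~\ref{thm:separation}, as $\nu=M+1$.
\end{proof}

The theorem does not presuppose that auction equilibria exist. For three proposers in the no-reserve auction they do, so that the location game is well defined and still has no pure equilibrium.

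\begin{proposition}[Auction equilibria]
\label{prop:existence}
Let $M=3$ and $L=-\infty$. If $\Xs$ is a finite ultrametric space of source sites with distance delays, then an admissible selection exists.
\end{proposition}

The proof is in Appendix~\ref{app:existence}. Several questions remain. For $M\geq4$, we have not excluded location equilibria in which a co-located group ties with outsiders with positive probability. We do not prove existence of auction equilibria beyond Proposition~\ref{prop:existence}. Nor do we decide whether location equilibria exist in special geographies, such as a segment.

\subsection{Concentration}

The winner's curse also shapes location equilibria when they exist.

\begin{proposition}[A third proposer can concentrate the geography]
\label{prop:concentration}
Let $L=-\infty$, $T\geq1$, and $N\geq3$. Let $\Xs$ consist of three hubs of weight $1$ at mutual distance $r:=\eps^N$, and one far site of weight $\eps^2$ at distance $1$ from them. For small $\eps$:
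\begin{enumerate}
\item With two proposers and the selection of \cite{mprs}, the location equilibria occupy one hub and the far site, and $\Omega_0=2\eps^N$.
\item With three proposers and any admissible selection, the unique location equilibrium up to labels occupies the three hubs, and $\Omega_0=\eps^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
With two proposers, profits are $s_i/\sqrt\pi$~\cite{mprs}. Against a rival at a hub, the far site gives exclusive variance $\eps^2$ and a hub gives at most $r$. Against a rival at the far site, the hubs are the best responses. This proves the first claim.

With three proposers at the three hubs, $\sigma^2=3r$ and $\Delta_i=r$. Each earns at least $a\sqrt r$ by Theorem~\ref{thm:rent}. Moving to an occupied hub earns zero by Lemma~\ref{lem:cluster}. At the far site, a proposer facing two distinct occupied hubs faces a cluster with $\eta=\sqrt{2r}\leq\eps$ and $\tau^2=3(1-r)$. By Proposition~\ref{prop:curse} it earns at most $Ae^{-a/\eps}$, which is below the hub profit for small $\eps$. So the three-hub profile is an equilibrium, and no other profile of distinct locations is. Theorem~\ref{thm:separation} excludes co-location.
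\end{proof}

Proposition~\ref{prop:existence} supplies admissible selections for this example too. The third proposer reduces the largest distance between proposers from $1$ to $\eps^N$.

\appendix

\section{Auction equilibria for three proposers}
\label{app:existence}

We prove Proposition~\ref{prop:existence}. If all three proposers share a site, they all bid $C$. Otherwise label them so that $1$ and $2$ are a closest pair. In an ultrametric, a ball containing $x_3$ and one of $x_1,x_2$ contains all three. So $v_{\{1,3\}}=v_{\{2,3\}}=0$. Subtracting $C$ from values and bids leaves
\[
 V=Y+Z_1+Z_2+Z_3,\qquad Y:=X_{\{1,2\}}.
\]
Every location is a source site, so $s_3>0$. Either $s_1,s_2>0$, or else $x_1=x_2$, in which case $s_1=s_2=0$ and $v_{\{1,2\}}>0$.

Write $Z_i=s_i\Phi^{-1}(Q_i)$ with $Q_i$ uniform, using private randomization if $s_i=0$. A proposer \emph{implements} a distribution function $F_i$ by bidding its $Q_i$-quantile. Put $e_i(p):=\E[Z_i\mid Q_i\leq p]\leq0$. This function is continuous and nondecreasing, and strictly increasing if $s_i>0$.

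\emph{Finite games.}
In game $n$, proposer $i$ may abstain or bid in $(i/(3n)+\mathbb Z/n)\cap[-n,n+1]$. These grids are disjoint. Replace $Y$ by its conditional expectation $Y_n$ on a finite partition, with $Y_n\to Y$ in $L^2$. Proposer~$3$ chooses a bid distribution to implement, and proposers $1,2$ choose one for each value of $Y_n$. When $s_i>0$, require an abstention probability of at least $\delta_n>0$, chosen so that $\max Y_n+s_i\Phi^{-1}(\delta_n)<-n$. Types below $\delta_n$ cannot profit from any bid, so abstention is optimal for them.

Winning probabilities increase with the bid. Implementation is therefore an optimal coupling of a proposer's signal with a given bid distribution, and its profit is concave in that distribution. Profits are also jointly continuous. Kakutani's theorem gives an equilibrium $(F_1^n,F_2^n,F_3^n)$. By optimality of the coupling, it is an equilibrium against all strategies on the grids.

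\emph{Uniform tails.}
Fix $b\in[-n,n]$. Each of proposers $1,2$ has a grid bid in $(b,b+1/n]$. It has at least the winning probability, and at least the value conditional on winning, of $b^+$. Since abstention is also available, \eqref{eq:upward} holds given $Y_n$ with $V-b-1/n$ on the left. Lemma~\ref{lem:integral} uses its hypothesis only at levels up to $b$, so the proof of Lemma~\ref{lem:cluster} gives
\begin{equation}
 Y_n+e_3(F_3^n(b))-b\leq8(\eta+1/n)\,\ell\bigl(F_1^n(b)F_2^n(b)\bigr)
 \label{eq:grid}
\end{equation}
whenever $\prod_iF_i^n(b)>0$. Here $\eta^2=s_1^2+s_2^2$. By \eqref{eq:ell}, it follows that $Y_n-b\leq D\,\ell(\prod_iF_i^n(b))$, where $D:=8(\eta+1)+s_3$. The price $P_n$ thus satisfies
\[
 \PR(P_n\leq b)\leq e^{2+b/D}\,\E e^{-Y/D}.
\]
Individual rationality and \eqref{eq:ell} give a uniform exponential upper tail as well.

\emph{The limit.}
Probability laws on $[-\infty,\infty]$ form a compact metrizable space. Passing to a subsequence and using Skorokhod's representation, we may assume that $F_3^n\to F_3$ and $(Y_n,F_1^n,F_2^n)\to(Y,F_1,F_2)$ almost surely. We may also assume that equilibrium profits converge to limits $\pi_i\geq0$.

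In the original auction, proposers $1$ and $2$ jointly draw $(F_1,F_2)$ from its conditional law given $Y$, using a Brownian bridge in their shared block. If $v_{\{1,2\}}=0$, the law is degenerate and no draw is needed. Each proposer then implements its $F_i$. Bids converge almost surely. By the tail bounds, the limiting price is finite with exponential tails, and total profit in the limit is $\pi_1+\pi_2+\pi_3$. It now suffices to show that no strategy earns proposer $i$ more than $\pi_i$. The limiting strategies must then earn exactly $\pi_i$, and form an admissible equilibrium.

Let $U_i(b)$ be $i$'s conditional profit from $b$ against the limiting strategies. For all but countably many $b$, it is the limit of profits from nearby grid bids. Hence $0$ and all one-sided limits $U_i(b^\pm)$ are at most the lower limit of $i$'s conditional equilibrium profits. By Fatou's lemma, it is enough to show that
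\begin{equation}
 U_i(b)\leq\max\{0,U_i(b^-),U_i(b^+)\}.
 \label{eq:ties}
\end{equation}
For $i=1,2$, the rivals are conditionally independent and monotone. Winning all ties raises both the winning probability and the conditional value, so \eqref{eq:ties} holds. For $i=3$, it holds if every tie at $b$ involves the same number of rivals, since $U_3(b)$ is then a convex combination of $U_3(b^\pm)$. We arrange this in each of the two cases.

\emph{A co-located pair.}
Let proposers $1$ and $2$ draw both bids from their shared randomness, and both submit the larger one, $\bb$. This changes neither the price nor $U_3(b^\pm)$, and every tie of proposer~$3$ now involves two rivals. Here $\eta=0$. Passing to the limit in \eqref{eq:grid} at continuity points, and using right-continuity, gives $Y+e_3(F_3(b))-b\leq0$ for every $b\geq\bb$ with $F_3(b)>0$. All other bids lose. So no strategy earns either member more than $0\leq\pi_i$.

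\emph{A distinct pair.}
We show that $\PR(b_1=b_2=b)=0$ for every finite $b$. Suppose otherwise, so that $p:=\PR(\bb\leq b)>0$. First, $F_3(b)>0$. If not, almost every quantile $q$ of proposer~$3$ would, for large $n$, bid above $b$ and win with probability at least $p/2$. Its value conditional on winning would be at most $s_3\Phi^{-1}(q)+2\E|Y|/p$. This is below $b$ for small $q$, contradicting individual rationality.

Now fix a realization at which $F_1$ and $F_2$ both have an atom at $b$. Choose quantiles $q_i\in(F_i(b^-),F_i(b))$ whose bids $b_i^n$ are optimal in every game $n$. Both bids tend to $b$. Since the grids are disjoint, we may assume $b_1^n<b_2^n$ along a subsequence, so that $F_2^n(b_1^n)<q_2$. The bid $b_1^n$ wins with positive probability, because both rivals sometimes abstain. Its margin conditional on winning is therefore nonnegative. Since $\limsup F_3^n(b_1^n)\leq F_3(b)$ and $e_2$ is strictly increasing, the upper limit of this margin is strictly less than
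\[
 g:=Y+s_1\Phi^{-1}(q_1)+e_2(F_2(b))+e_3(F_3(b))-b.
\]
Thus $g>0$. Along the subsequence, the equilibrium profit of type $q_1$ has upper limit at most
\[
 q_2F_3(b)\,g<F_2(b)F_3(b)\,g=U_1(b^+).
\]
This contradicts the bound on $U_1(b^+)$ established above, and completes the proof. \qed

\end{document}
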